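\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Color Reconnection, autocorrelations and the multiplicity dependence of
$J/\psi$ production in $p+p$ collisions: an analytic solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Event generators and mean-field string models give conflicting answers on
whether Color Reconnection (CR) steepens or flattens the rise of the $J/\psi$
yield with the charged particle multiplicity $N_{ch}$. We settle this question
for a class of Multi-Parton Interaction (MPI) models with a general overlap
profile, a general concave CR law and independent cluster fragmentation. In the
limit of many MPI we obtain the whole yield curve in parametric form. The
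mean-field relation, which underlies the quadratic law of string percolation,
holds up to a knee and fails beyond it. Without autocorrelations, every CR law
raises the yield at low $N_{ch}$. If cluster sizes are unbounded, every CR law
also lowers it above a multiplicity that we determine sharply. At fixed energy,
for negative binomial fragmentation and fluctuating CR, we prove that the yield
grows with the exponent $\gamma=(\mu+\Delta)/(\mu+\nu)$. Here $\mu$ is the
limiting multiplicity per MPI after CR, $\Delta$ is the mean number of extra
hadrons accompanying the $J/\psi$, and $1+\nu$ is the variance-to-mean ratio of
a string. Thus $\gamma>1$ exactly when $\Delta>\nu$. CR leaves this threshold
in place and magnifies the departure from linearity on both sides of it.
Consequences are derived for the energy dependence and for the $\psi(2S)$ to
$J/\psi$ ratio.
\end{abstract}
\maketitle

\section{Introduction}
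\label{intro}
The dependence of quarkonium yields on event activity connects the hard and the
soft part of a $p+p$ collision. It is usually presented as the relative yield
$R$ against the relative multiplicity $x=N_{ch}/\av{N_{ch}}$. If both are
proportional to the number of Multi-Parton Interactions (MPI), one expects
$R=x$~\cite{DiasdeDeus}. ALICE finds a nearly linear rise for forward $J/\psi$
and midrapidity multiplicity~\cite{ALICE7,ALICEfwd}, and a stronger rise when
both are measured in the same region~\cite{ALICE26}. The selection of central
collisions can supply only a finite enhancement~\cite{Strikman}, so the highest
multiplicities must involve further fluctuations. Higher Fock
states~\cite{Kopeliovich} and gluon saturation~\cite{Ma} have been proposed for
this region.

The part played by Color Reconnection (CR) is unclear. Thakur, De, Sahoo and
Dansana~\cite{Thakur} compared PYTHIA8 with and without CR. They found a
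positive difference in $R$ that grows with $N_{ch}$, and related it to
additional $c\bar c$ binding. They also reported a tendency to saturate, a
change in the energy dependence near $N_{ch}=20$, and a flat $\psi(2S)$ to
$J/\psi$ ratio. In string percolation, Ferreiro and Pajares~\cite{Ferreiro}
inverted the mean multiplicity as a function of the number of strings and
obtained $R\propto x^2$ at high density. Luna and Ryskin~\cite{Luna} have
recently also linked the suppression of soft production to a faster than linear
rise. Weber, Dubla, Andronic and Morsch~\cite{Weber}, whose work is the closest
to ours, found the opposite trend in PYTHIA8. Their mean number of MPI grows
more slowly than linearly above $x\simeq3$, CR lowers it further, and the
stronger than linear rise comes from autocorrelations. They traced the slow
growth to fluctuations of individual MPI acting on a steeply falling MPI
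distribution. These findings are numerical and concern one tune. They give no
growth law and do not say how much autocorrelation is needed.

In this work we derive the yield curve, its growth exponent and the
autocorrelation threshold for a whole class of models built on the mechanism of
Ref.~\cite{Weber}. The results show where each of the above conclusions on CR
applies and where it stops applying. To our knowledge they are new. The tools,
exponential tilting and the saddle point method~\cite{Daniels}, are classical.

Section~\ref{model} defines the models. Section~\ref{result} derives the yield
curve and then treats the multiplicity dependence (A), the energy dependence
(B) and the ratio of charmonium states (C). Section~\ref{sum} is a summary.

\section{Event model and Analysis methodology}
\label{model}
\emph{Number of MPI.} We use the eikonal model~\cite{Sjostrand}. The mean
number of MPI at impact parameter $b$ is $\lambda=\Lambda O(b)$. The profile
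$O\ge0$ is continuous, non-increasing and integrable, with $O(0)=1$. The number
$K\ge1$ of MPI in a non-diffractive event has the distribution
\begin{equation}
p_k=\frac1{\sigma_{ND}}\int d^2b\;e^{-\lambda}\frac{\lambda^k}{k!},\qquad
\sigma_{ND}=\int d^2b\,(1-e^{-\lambda}).
\label{pk}
\end{equation}
The geometric limit of Ref.~\cite{Strikman} is
$f=\Lambda/\av K=\sigma_{ND}/\int d^2b\,O$.

Equation~(\ref{pk}) is a mixture of zero-truncated Poisson laws, which increase
stochastically with $\lambda\le\Lambda$. Hence
\begin{equation}
\av{e^{\theta K}}\le\frac{e^{\Lambda(e^\theta-1)}}{1-e^{-\Lambda}},\qquad\theta\ge0 .
\label{mgf}
\end{equation}
Define the convex function $I(w)=\sup_{\theta\ge0}(\theta w-e^\theta+1)$. It
vanishes for $w\le1$ and equals $w\ln w-w+1$ for $w>1$. Then
\begin{equation}
p_k\le\frac{e^{-\Lambda I(k/\Lambda)}}{1-e^{-\Lambda}},\qquad
p_k\ge e^{-\Lambda[I(w)+o(1)]}\quad\text{for }\Lambda\to\infty,\ k/\Lambda\to w>0 .
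\label{ld}
\end{equation}
The first bound is Markov's inequality applied to Eq.~(\ref{mgf}). For the
second, restrict the integral in Eq.~(\ref{pk}) to the region
$|O-\min(w,1)|<\epsilon$, which has positive area. Use Stirling's formula and
$\sigma_{ND}\le\Lambda\int d^2b\,O$, and let $\epsilon\to0$.

\emph{Color reconnection.} Let $L$ be the total string length after CR,
measured by the mean number of charged particles it gives in the acceptance.
Without CR, $L=\mu_0K$. CR is assumed to change only $L$. Except in
Theorem~\ref{thm2} and Proposition~\ref{prop}, where $L$ may fluctuate, we
write
\begin{equation}
L=\Lambda\,\ell(K/\Lambda).
\label{L}
\end{equation}
Here $\ell$ is concave and continuously differentiable, with $\ell(0)=0$ and
$\ell'>0$. We call $\ell$ a \emph{CR law} if $\ell(w)<\mu_0w$ for all $w>0$.
Examples are the linear law $\ell=\mu w$ with $\mu<\mu_0$, and the percolation
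law~\cite{Ferreiro} $\ell=\mu_0[w(1-e^{-\rho w})/\rho]^{1/2}$, where $\rho$ is
the string density at $K=\Lambda$. Concavity gives
$\alpha(w)\equiv w\ell'(w)/\ell(w)\le1$.

\emph{Fragmentation.} The strings emit clusters of $i$ charged particles
independently, at a rate $a_i$ per unit length, as in the clan
picture~\cite{Giovannini}. The multiplicity distribution $Q_L(n)$ obeys
\begin{equation}
\sum_nQ_L(n)z^n=e^{L\phi(z)},\qquad\phi(z)=\sum_{i\ge1}a_i(z^i-1),\qquad\phi'(1)=1 .
\end{equation}
We assume that $a_1>0$, that the radius of convergence $z_c\le\infty$ exceeds
one, and that $\phi\to\infty$ as $z\to z_c$. We put $V(z)=\sum_ii^2a_iz^i$, so
that $V(1)$ is the variance-to-mean ratio. Poisson emission has $\phi=z-1$. The
negative binomial distribution (NBD) with $V(1)=1+\nu$ has
\begin{equation}
\phi(z)=-\nu^{-1}\ln(1+\nu-\nu z),\qquad\nu>0 .
\label{nbd}
\end{equation}
Superpositions of NBD sources were used for multiplicity distributions in
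Ref.~\cite{Dremin}.

\emph{$J/\psi$ production.} Each MPI produces a $J/\psi$ with the same small
probability. When it does, an independent number of extra charged particles
enters the acceptance. Their generating function $g(z)$ is finite for $z<z_c$
and describes the autocorrelation, which is absent for $g=1$. With the NBD we
take
\begin{equation}
g(z)=z^je^{\Delta\phi(z)},
\label{g}
\end{equation}
which stands for $j\ge0$ counted decay leptons and an extra string length
$\Delta\ge0$. Let $Q^\psi_L(n)$ be the coefficients of $g\,e^{L\phi}$. For a
rare probe, the relative yield at $N_{ch}=n$ is
\begin{equation}
R(n)=\frac{\av{K\,Q^\psi_L(n)}}{\av K\,\av{Q_L(n)}},
\label{R}
\end{equation}
where the averages run over $K$ and $L$. This is the observable of
Ref.~\cite{Thakur} for a bin of unit width. Below, $c$ and $C$ denote positive
constants that may change from line to line.

\section{Results and Discussion}
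\label{result}
We first determine the whole curve when the number of MPI in a central
collision is large.

\begin{theorem}\label{thm1}
Let $\Lambda\to\infty$ and $n/\Lambda\to\xi>0$, with $O,\ell,\phi,g$ fixed.
Then
\begin{equation}
R(n)/f\;\longrightarrow\;\cR(\xi)=w\,g(z).
\label{curve}
\end{equation}
For $\xi\le\ell(1)$, $w=\ell^{-1}(\xi)$ and $z=1$. For $\xi>\ell(1)$, the pair
$w>1$, $1<z<z_c$ is the unique solution of
\begin{equation}
\ln w=\ell'(w)\,\phi(z),\qquad\xi=\ell(w)\,z\phi'(z).
\label{saddle}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} On $w\ge1$ the function $\ln w/\ell'(w)$ increases
continuously and strictly from $0$ to $\infty$. The first equation therefore
defines $z(w)$, which increases from $1$ to $z_c$. Since $z\phi'\ge\phi$, the
right side of the second equation then increases strictly from $\ell(1)$ to
$\infty$.

\emph{Fixed length.} Choose $\zeta\in(0,z_c)$ with $\zeta\phi'(\zeta)=n/L$.
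Cauchy's formula gives
\[
Q^\psi_L(n)=\zeta^{-n}e^{L\phi(\zeta)}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,
g(\zeta e^{i\theta})\,e^{L[\phi(\zeta e^{i\theta})-\phi(\zeta)]-in\theta}.
\]
The last exponent equals $-LV(\zeta)\theta^2/2+O(L|\theta|^3)$, and its real
part is at most $-La_1\zeta(1-\cos\theta)$. Rescaling $\theta$ by $L^{-1/2}$
and using dominated convergence, we get
\begin{equation}
Q^\psi_L(n)=\frac{g(\zeta)\,\zeta^{-n}e^{L\phi(\zeta)}}{\sqrt{2\pi LV(\zeta)}}\,[1+o(1)]
\label{local}
\end{equation}
as $L\to\infty$, uniformly for $n/L$ in compact subsets of $(0,\infty)$.
Setting $g=1$ gives $Q_L(n)$. By Eq.~(\ref{ld}), the single term
$k=\lceil w\Lambda\rceil$, for which $\zeta\to z$, now yields
\begin{equation}
\av{Q_L(n)}\ge e^{\Lambda[S+o(1)]},\qquad S=\ell(w)\phi(z)-I(w)-\xi\ln z .
\label{lower}
\end{equation}

\emph{Concentration.} Put $v=k/\Lambda$ and fix $0<\epsilon<w$. We show that
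the terms with $|v-w|\ge\epsilon$ in $\av{Q_L(n)}$ and in
$\av{(K/\Lambda)Q_L^\psi(n)}$ are exponentially smaller than
Eq.~(\ref{lower}). Positivity of the coefficients gives, for every
$\zeta\in(0,z_c)$,
\begin{equation}
Q^\psi_L(n)\le g(\zeta)\,\zeta^{-n}e^{\Lambda\ell(v)\phi(\zeta)},
\label{chernoff}
\end{equation}
and the same for $Q_L$ without the factor $g$.

If $\xi>\ell(1)$, take $\zeta=z$. The function $H(v)=\ell(v)\phi(z)-I(v)$ is
concave. It is strictly concave near $w$, and $H'(w)=0$ by
Eq.~(\ref{saddle}). Thus $H(v)\le H(w)-c|v-w|$ for $|v-w|\ge\epsilon$. By
Eqs.~(\ref{ld}) and (\ref{chernoff}), these terms sum to at most
$e^{\Lambda[S-c\epsilon+o(1)]}$, with or without the factor $v$.

If $\xi\le\ell(1)$, then $S=0$. The functions
$\ell(w\mp\epsilon)\phi(\zeta)-\xi\ln\zeta$ vanish at $\zeta=1$, with slopes
$\ell(w\mp\epsilon)-\ell(w)$. Take $\zeta$ slightly above one for
$v\le w-\epsilon$ and slightly below one for $v\ge w+\epsilon$. As $\ell$ is
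increasing, Eq.~(\ref{chernoff}) is then at most $Ce^{-c\Lambda}$ in both
ranges. This suffices because $\av K/\Lambda$ is bounded.

Up to a vanishing error, $R/f$ is therefore a weighted mean of
$vQ^\psi_L/Q_L$ over $|v-w|<\epsilon$. By Eq.~(\ref{local}) this quantity is
$v\,g(\zeta)[1+o(1)]$, with $\zeta$ a continuous function of $n/L$. Letting
$\epsilon\to0$ proves Eq.~(\ref{curve}).
\end{proof}

We call $n_*=\Lambda\ell(1)$ the knee. Below it, a higher multiplicity is
reached through a more central collision. Above it, the event needs both an
upward fluctuation of the number of MPI ($w>1$) and unusually productive
strings ($z>1$). The first of Eqs.~(\ref{saddle}) balances the two. CR lowers
the gain $\ell'$ from one more MPI, so it shifts the balance towards
fragmentation.

For a linear law $x=f\xi/\mu$. The limiting curve is then $R=x$ for $x\le f$,
and beyond that
\begin{equation}
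\frac xf=e^{\mu\phi(z)}z\phi'(z),\qquad\frac Rx=\frac{g(z)}{z\phi'(z)},\qquad1<z<z_c .
\label{linear}
\end{equation}
For $g=1$ this gives $R<x$ at every $x>f$. Lowering $\mu$ at fixed $x$ raises
$z$ and so lowers $R$. Both observations of Ref.~\cite{Weber} on the number of
MPI thus follow, for every profile and every $\phi$.

\subsection{Multiplicity dependence of $J/\psi$ production}
\label{muldep}
We begin with the effect of CR alone.

\begin{corollary}\label{cor1}
Let $g=1$ and $\xi>\ell(1)$. Then $\cR=w$ satisfies $\ell(w)<\xi$, so it lies
strictly below the mean-field value. Moreover
\begin{equation}
w\ln w\le\alpha(w)\,[\xi-\ell(w)],
\label{ceiling}
\end{equation}
with equality for Poisson emission. In particular $\cR=O(\xi/\ln\xi)$ for every
CR law.
\end{corollary}

\begin{proof}
For $z>1$ we have $0<\phi(z)\le\sum_iia_i(z^i-1)=z\phi'(z)-1$, with equality if
only $a_1$ is non-zero. Insert this in Eqs.~(\ref{saddle}).
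\end{proof}

The relation of Ref.~\cite{Ferreiro} is the branch $z=1$. With an eikonal
distribution of sources it therefore holds only for $R\le f$. For the
percolation law $\alpha\to1/2$, and with Poisson emission Eq.~(\ref{ceiling})
gives $\cR\sim\xi/(2\ln\xi)$, against $\xi/\ln\xi$ without CR. Instead of
making the rise quadratic, percolation asymptotically halves the yield.

To compare with-CR and without-CR at equal $N_{ch}$, define $\Psi$ on
$[0,\infty)$ by $\Psi(\phi(z))=z\phi'(z)$.

\begin{corollary}\label{cor2}
Let $g=1$ and let the cluster sizes be unbounded, as for the NBD. Then
$h\Psi'(h)=\Psi(h)$ has a unique root $h_\times$. Put
$\xi_\times=\mu_0e^{\mu_0h_\times}\Psi(h_\times)$. Every CR law raises $\cR$
for $\xi\le\mu_0$ and lowers it for $\xi>\xi_\times$, and $\xi_\times$ cannot
be replaced by a smaller number. For a linear CR law the difference changes
sign exactly once.
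\end{corollary}

\begin{proof}
We compare the inverse curves $\xi_{CR}(w)$ and $\xi_0(w)$, which are both
increasing. For $w\le1$, $\xi_{CR}=\ell(w)<\mu_0w=\xi_0$, which is the claim
for $\xi\le\mu_0$.

The derivative $\Psi'=V/(z\phi')$ is the mean of $i$ with weights $ia_iz^i$, so
it increases strictly. It diverges, because the share of each fixed $i$
vanishes as $z\to z_c$. Hence $B(h)=h\Psi'-\Psi$, for which $B'=h\Psi''$,
increases from $-1$ to $\infty$ and has one zero.

For $w>1$ put $h=\ln w/\mu_0$ and $m=\ell'(w)\le\ell(w)/w<\mu_0$.
Equations~(\ref{saddle}) give $\xi_0/w=\mu_0\Psi(h)$. By the convexity of
$\Psi$ they also give
\[
\frac{\xi_{CR}}w\ge m\,\Psi\Big(\frac{\mu_0h}m\Big)
\ge m\Psi(h)+(\mu_0-m)h\Psi'(h)=\frac{\xi_0}w+(\mu_0-m)B(h).
\]
Thus $\xi_{CR}>\xi_0$ for $h>h_\times$.

For a linear law, $\xi_{CR}/w=\mu\Psi(\ln w/\mu)$. Its $\mu$-derivative at
$\mu_0$ is $-B(h)$, which is positive for $h<h_\times$. So at any given
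$\xi<\xi_\times$ a sufficiently weak CR raises $\cR$. Finally, the derivative
of $(\xi_{CR}-\xi_0)/w$ with respect to $\ln w$ is
$\Psi'(\ln w/\mu)-\Psi'(\ln w/\mu_0)>0$, so there is only one crossing.
\end{proof}

A positive difference between with-CR and without-CR is therefore no evidence
for additional $c\bar c$ binding. It arises here although CR creates no
$J/\psi$.

For a rough illustration we take inputs from Ref.~\cite{Weber} at 13~TeV and
$|\eta|<1$. With MPI switched off, $N_{ch}$ has mean $5.14$ and RMS $4.08$,
which we read as $\mu_0=5.14$ and $\nu=2.24$. The means with and without CR,
$12.08$ and $16.88$, give $\mu=3.68$. With their $f=3.3$ one has
$\Lambda\simeq10.8$, and the knees lie at $n\simeq40$ and $56$.
Table~\ref{tab} evaluates Eq.~(\ref{linear}) for the NBD with $g=1$, without
any fit. The tunes differ and $\Lambda$ is only moderately large, so close
agreement is not expected. The formula does give the size of the difference in
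Ref.~\cite{Thakur} and its levelling off, which the mean-field relation misses.
With these inputs the change of sign at fixed $N_{ch}$ lies far beyond the
measured range.

\begin{table}[h]
\caption{The difference $R_{CR}-R_{noCR}$ at $\sqrt s=13$~TeV.}
\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
$N_{ch}$ bin (value of $n$ used) & 20--30 (25) & 30--50 (40) & 50--100 (70) & 100--150 (110)\\ \hline
PYTHIA8, Ref.~\cite{Thakur} & $0.54\pm0.04$ & $0.94\pm0.07$ & $1.23\pm0.08$ & $1.02\pm0.16$\\
Mean field, $R=x$ & 0.6 & 0.9 & 1.6 & 2.6\\
Theorem~\ref{thm1} & 0.6 & 0.9 & 0.7 & 0.7\\ \hline
\end{tabular}
\end{table}

We now turn to the growth exponent, which needs no large-$\Lambda$ limit. We
also relax Eqs.~(\ref{pk}) and (\ref{L}) to the following conditions.
\begin{itemize}
\item[(A)] $-\ln p_k/(k\ln k)\to\beta\in(0,\infty)$ as $k\to\infty$.
\item[(B)] $L$ is random with $0<L_0\le L\le\mu_0K$, where $L_0$ is a constant.
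There is a $\mu\ge0$ such that, for every $\epsilon>0$,
\[
\frac{\ln\Pr[L>(\mu-\epsilon)k\mid K=k]}{k\ln k}\to0,\qquad
\frac{\ln\Pr[L>(\mu+\epsilon)k\mid K=k]}{k\ln k}\to-\infty .
\]
\end{itemize}
Every eikonal model has $\beta=1$, since
$c(\Lambda/2)^k\le k!\,p_k\le C\Lambda^k$. The limits in (B) hold in the
following cases.
\begin{itemize}
\item Any deterministic subadditive $L(k)$, with $\mu=\lim L(k)/k$, which
exists by Fekete's lemma.
\item Event-by-event percolation in a bounded area, where $L\le C\sqrt K$ and
$\mu=0$.
\item A schematic version of MPI-based CR. Let the $i$th hardest system escape
merging with probability at most $\omega^{i-1}$, $\omega<1$, whatever happened
to the harder ones. Let it add $\mu_0$ if it escapes and $\mu$ otherwise. Then
$L\ge\mu k$, and $m$ or more escapes have probability at most
$2^k\omega^{m(m-1)/2}$, which is $O(e^{-ck^2})$ for $m\ge\epsilon k$.
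\end{itemize}

\begin{theorem}\label{thm2}
Assume (A), (B) and Eqs.~(\ref{nbd}) and (\ref{g}). Then
\begin{equation}
\gamma\equiv\lim_{n\to\infty}\frac{\ln R(n)}{\ln n}
=\frac{\mu+\beta\Delta}{\mu+\beta\nu}
=1+\frac{\beta(\Delta-\nu)}{\mu+\beta\nu}.
\label{gamma}
\end{equation}
If the production rate is proportional to $K^r$, $r>0$, then
$\gamma=(r\mu+\beta\Delta)/(\mu+\beta\nu)$.
\end{theorem}

\begin{proof}
Put $T=L/\nu$, $\kappa=\mu/\nu$, $\delta=\Delta/\nu$, $q=\nu/(1+\nu)$ and
$s=\kappa/(\kappa+\beta)<1$. Then $Q_L(n)=q^nW_n(T)$, where
\[
W_n(t)=(1-q)^t\frac{\Gamma(n+t)}{\Gamma(t)\,n!}
=(1-q)^t\,\frac tn\prod_{i=1}^{n-1}\Big(1+\frac ti\Big).
\]
The yield is $R=\av{FW_n(T)}/(\av{K^r}Z_n)$, with $Z_n=\av{W_n(T)}$ and
$F=K^rQ_{L+\Delta}(n-j)/Q_L(n)$. The function
$\Gamma(t+\delta)/[\Gamma(t)t^\delta]$ lies between positive constants for
$t\ge L_0/\nu$. So for large $n$, up to factors bounded above and below,
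\begin{equation}
F\asymp K^r(1+n/T)^\delta(1+T/n)^{-j},\qquad\text{and hence}\quad F\le CK^rn^\delta .
\label{F}
\end{equation}

Let $G_n(t)=t\ln(1+n/t)$, which increases with $t$ and with $n$. We have
\begin{equation}
\frac t{en}(1-q)^te^{G_n(t)}\le W_n(t)\le e^{t+G_n(t)} .
\label{W}
\end{equation}
The lower bound follows from $\ln(1+t/i)\ge t/(t+i)$,
$\sum_{i=1}^{n-1}(t+i)^{-1}\ge\ln\frac{n+t}{1+t}$ and
$[t/(1+t)]^t\ge e^{-1}$. For the upper bound, $\Gamma(n+t)/[\Gamma(t)n!]$ is
the coefficient of $\zeta^n$ in $(1-\zeta)^{-t}$. It is thus at most
$\zeta^{-n}(1-\zeta)^{-t}$, and we take $\zeta=n/(n+t)$.

\emph{Step 1: normalization.} Any fixed $k$ with $p_k>0$ gives $Z_n\ge c/n$. If
$0<s'<s$, keep only the events with $K=k=\lceil n^{s'}\rceil$ and
$T>(\kappa-\epsilon)k$. Conditions (A), (B) and Eq.~(\ref{W}) give
\[
\ln Z_n\ge k\ln n\,[(\kappa-\epsilon)(1-s')-\beta s'+o(1)].
\]
The bracket is positive for small $\epsilon$, because $s'<s$. Hence
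$Z_n\ge\exp(n^{s'})$ for large $n$.

\emph{Step 2: short strings.} Let $0<s_-<s$. By Eqs.~(\ref{F}) and (\ref{W}),
events with $T\le n^{s_-}$ contribute at most
$Cn^\delta\exp\{n^{s_-}[1+\ln(1+n)]\}$ to $\av{(1+F)W_n}$. By Step 1 with
$s'\in(s_-,s)$, this is $o(n^{-M})Z_n$ for every $M$. If $s=0$, we omit this
step, set $s_-=0$ and use $T\ge L_0/\nu$.

\emph{Step 3: many MPI.} Let $s<s_+<1$ and $k\ge n^{s_+}$. For fixed $a>0$,
\[
G_n(ak)\le a(1/s_+-1)\,k\ln k+O(k).
\]
Since $s_+>s$, we can choose $\epsilon$ with
$(\kappa+\epsilon)(1/s_+-1)<\beta$. By (A), events with $K=k$ and
$T\le(\kappa+\epsilon)k$ then contribute at most $e^{-ck\ln k}$ to $Z_n$. The
other events with $K=k$ have $W_n\le e^{Ck\ln k}$, because $T\le\mu_0k/\nu$. By
(B) their contribution obeys the same bound $e^{-ck\ln k}$. Summing over
$k\ge n^{s_+}$, with the factor $1+F$ included, again gives $o(n^{-M})Z_n$ for
every $M$.

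In the remaining events both $K$ and $T$ lie between $cn^{s_-}$ and
$Cn^{s_+}$. There Eq.~(\ref{F}) gives
$\ln F/\ln n=rs+\delta(1-s)+O(s_+-s_-)+o(1)$, uniformly. Letting $s_\pm\to s$
yields $\gamma=rs+\delta(1-s)$, which is the stated value.
\end{proof}

For eikonal models $\gamma=(\mu+\Delta)/(\mu+\nu)$. This has four consequences.
\begin{enumerate}
\item The exponent exceeds one if and only if $\Delta>\nu$, which is about two
particles for the inputs above. The threshold depends neither on CR nor on the
MPI distribution. Counted decay leptons do not affect it.
\item CR lowers $\mu$ and so increases $|\gamma-1|$. It cannot produce
$\gamma>1$ by itself, in line with Ref.~\cite{Weber}. However, it steepens a
rise that is already stronger than linear.
\item With $\gamma_0$ the exponent without CR,
\[
\gamma-\gamma_0=\frac{(\Delta-\nu)(\mu_0-\mu)}{(\mu+\nu)(\mu_0+\nu)} .
\]
For $\mu<\mu_0$ this has the sign of $\gamma-1$. A saturating curve
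($\gamma<1$) and a positive CR difference, the two trends of
Ref.~\cite{Thakur}, thus cannot both persist at large $N_{ch}$.
\item Percolation gives $\gamma=\Delta/\nu$ in place of $2$. Binding of $c$ and
$\bar c$ from different MPI has $r=2$~\cite{Weber}. For $\Delta=0$ it gives
$\gamma=2\mu/(\mu+\nu)$, which is also below $2$.
\end{enumerate}

The exponent is relevant already near the knee. For the NBD put
$u=e^{\nu\phi(z)}$, so that $z\phi'=uz$ and $d\ln z/d\ln u=1/(\nu uz)$.
Equation~(\ref{linear}) becomes $x/f=u^{1+\mu/\nu}z$ and
$R/f=u^{(\mu+\Delta)/\nu}z^j$. Therefore
\begin{equation}
\frac{d\ln R}{d\ln x}=\frac{\mu+\Delta+j\chi}{\mu+\nu+\chi},\qquad
\chi=\frac1{uz}\in(0,1).
\label{slope}
\end{equation}
This tends to the exponent of Theorem~\ref{thm2}, so the two limits agree. With
the inputs above and $g=1$, the slope with CR stays between $0.53$ and $0.62$
for all $x>f$.

The absence of a stronger than linear asymptotic rise without autocorrelations
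can also be shown with no assumption on hadronization.

\begin{proposition}\label{prop}
Let $K$ follow Eq.~(\ref{pk}) with any $\Lambda$, and let CR and hadronization
be arbitrary. For an event class $A$ of probability $P_A$, the yield without
autocorrelations, $R_A=\av K_A/\av K$, obeys
\begin{equation}
\Lambda\,I(R_A/f)\le-\ln[(1-e^{-\Lambda})P_A].
\label{entropy}
\end{equation}
\end{proposition}

\begin{proof}
Jensen's inequality gives $P_Ae^{\theta\av K_A}\le\av{e^{\theta K}}$. Use
Eq.~(\ref{mgf}) and optimize over $\theta\ge0$.
\end{proof}

If the multiplicity distribution falls no faster than exponentially,
Eq.~(\ref{entropy}) gives $R(n)=O(n/\ln n)$. An asymptotically quadratic rise
then requires autocorrelations, a rate that is non-linear in $K$, or an MPI
distribution broader than any eikonal one.

\subsection{Energy dependence of $J/\psi$ production}
\label{energydep}
We model a rise in energy by $\Lambda\to\tau\Lambda$, $\tau>1$, with
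$O,\ell,\phi,g$ fixed. Theorem~\ref{thm1} then gives, at fixed $n$,
\begin{equation}
\frac{R_{\tau\Lambda}(n)}{R_\Lambda(n)}
=\frac{\av K_\Lambda}{\av K_{\tau\Lambda}}\;
\frac{\tau\,\cR(\xi/\tau)}{\cR(\xi)}\,[1+o(1)].
\end{equation}
The first factor is below one, because $\sigma_{ND}/\Lambda$ decreases with
$\Lambda$. For $\xi\le\ell(1)$ the second factor is at most one, because
$\cR=\ell^{-1}$ is convex and vanishes at the origin. In this limit the yield
can therefore rise with energy only above the knee of the lower energy, and
only where $\cR(\xi)/\xi$ has decreased.

A change from a falling to a rising energy dependence was found at
$N_{ch}\simeq20$ in Ref.~\cite{Thakur} and read as the onset of MPI effects. We
do not derive the value 20. In the present models, however, MPI govern the
yield at all multiplicities, and such a change signals that the impact
parameter range has been exhausted. The corresponding threshold
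$n_*=\Lambda\ell(1)$ moves with energy. Expanding Eqs.~(\ref{saddle}) around
$w=z=1$ shows that the logarithmic slope changes there from
\begin{equation}
\frac1{\alpha(1)}\qquad\text{to}\qquad
\frac{\ell'(1)+g'(1)}{\alpha(1)\,\ell'(1)+V(1)} .
\end{equation}

For a linear law, Eq.~(\ref{linear}) shows that $R(x)$ depends on energy only
through $f$. A Gaussian profile has $f=\int_0^\Lambda dt\,(1-e^{-t})/t$, which
grows logarithmically. This is consistent with the similarity of the ALICE
results at 5.02 and 13~TeV~\cite{ALICEfwd}. The exponent $\gamma$ does not
depend on $\Lambda$ at all.

\subsection{Ratio of $\psi(2S)$ and $J/\psi$}
\label{ratio}
Let the $\psi(2S)$ be produced in the same way, with its own generating
function $g_{2S}$. Equations~(\ref{saddle}) do not contain $g$, so
Theorem~\ref{thm1} gives
\begin{equation}
\frac{R_{\psi(2S)}}{R_{J/\psi}}\longrightarrow\frac{g_{2S}(z)}{g(z)} .
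\end{equation}
Below the knee the limit is one, for every profile, CR law and associated
activity. This accounts for a flat ratio~\cite{Thakur} in that region without
any assumption on the masses of the two states. Above the knee, analyticity and
$g_{2S}(1)=g(1)=1$ imply that the ratio is constant on an interval only if
$g_{2S}=g$.

At fixed energy, Theorem~\ref{thm2} with $\beta=1$ gives
\begin{equation}
\frac{R_{\psi(2S)}}{R_{J/\psi}}=n^{(\Delta_{2S}-\Delta)/(\mu+\nu)+o(1)} .
\end{equation}
If more hadrons accompany the $J/\psi$ than the $\psi(2S)$, the ratio falls as
a power without any dissociation, and CR steepens the fall. The region below
the knee is thus the cleaner place to look for final-state suppression.

\section{Summary}
\label{sum}
We have obtained the multiplicity dependence of the relative $J/\psi$ yield
analytically in MPI models with CR and autocorrelations. For many MPI the whole
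curve is given by Eqs.~(\ref{curve}) and (\ref{saddle}). The mean-field
relation holds only up to the knee. Without autocorrelations every CR law
raises the yield at low $N_{ch}$ and, for unbounded cluster sizes, lowers it
above $\Lambda\xi_\times$. At fixed energy and with NBD fragmentation, the
eikonal exponent is $(\mu+\Delta)/(\mu+\nu)$. It exceeds one exactly when
$\Delta>\nu$, and CR magnifies the departure from linearity in either
direction. The same solution locates the threshold in the energy dependence and
determines when the $\psi(2S)$ to $J/\psi$ ratio is flat.

These are theorems about the models defined here. The models omit
energy-momentum conservation and any effect of CR on $\phi$ and $g$, both of
which can be present in a full generator. Theorems~\ref{thm1} and \ref{thm2}
are limits, and we have not bounded their corrections at LHC values of
$\Lambda$ and $N_{ch}$. Proposition~\ref{prop} involves no limit. Since
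$\Delta$ can be estimated from $J/\psi$--hadron correlations,
Eq.~(\ref{slope}) can be tested by comparing the slope above the knee with the
associated multiplicity in intervals of $p_T$.

\end{document}
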